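\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A model in which all sets of full outer measure\\ and cardinality $\omega_1$ are isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\sq}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cv}{\vartriangleleft}
\DeclareMathOperator{\fld}{fld}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
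\newtheorem{problem}[theorem]{Problem}

\begin{document}
\maketitle

\begin{abstract}
We show that, consistently, every nonnull set of reals has a nonnull subset of cardinality $\omega_1$, and any two sets of reals of cardinality $\omega_1$ which are nonnull in every interval are order-isomorphic. This is the measure counterpart of a theorem of Shelah on category. For sets of full outer measure the isomorphism can be an entire function, and in the Cantor space it can be an isometry. In particular, the model has exactly one countably generated probability space of cardinality $\omega_1$ whose points are measurable and null.
\end{abstract}

\section{Introduction}

This paper answers the following question.
\begin{quote}
Is it consistent that there are sets of reals of cardinality $\omega_1$ which are nonnull in every interval, and that all such sets have the same order type?
\end{quote}
Under CH these sets have $2^{\omega_1}$ order types, and under MA${}+\neg$CH there are no such sets. Nor are there any in Baumgartner's model \cite{Bau}, where all $\omega_1$-dense sets of reals are order-isomorphic, because some $\omega_1$-dense set is universally null.

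With ``nonmeager'' in place of ``nonnull'', Shelah gave a positive answer in the course of proving \cite[Theorem~4.7]{Sh1980}. Burke and Miller \cite{BM} refined his theorem so that prescribed countable dense subsets are matched as well. They deduced that, consistently, every nonmeager set is nonmeager relative to some nowhere dense Cantor set, which answered a question of Laczkovich. (See \cite{Bar,ES,EP} for other reflection theorems of this kind.) Burke \cite{Bu} later showed that Shelah's isomorphisms can be restrictions of entire functions.

For measure, as far as we know, only the reflection statements have been available. Ros\l anowski and Shelah \cite{RS} built a model in which every sup-measurable function is measurable, and Burke and Miller \cite[Section~5]{BM} showed that in this model every nonnull set is nonnull relative to some perfect null set. We prove the isomorphism theorem itself. Call a set \emph{full} if it meets every Borel set of positive measure.

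\begin{theorem}\label{main}
The following statements are jointly consistent with $\mathrm{ZFC}+2^\omega=\omega_2$, provided that $\mathrm{ZFC}$ is consistent.
\begin{enumerate}
\item[\rm(1)] Every set of reals has a subset of cardinality at most $\omega_1$ with the same outer measure.
\item[\rm(2)] Any two subsets of $\R$ of cardinality $\omega_1$ which are nonnull in every interval are order-isomorphic.
\item[\rm(3)] For $d\geq1$, any full subset of $\R^d$ of cardinality $\omega_1$ is carried onto any other by a diffeomorphism of $\R^d$ which extends to an entire map $\mathbb C^d\to\mathbb C^d$.
\item[\rm(4)] Any full subset of $2^\omega$ of cardinality $\omega_1$ is carried onto any other by an isometry of $2^\omega$.
\item[\rm(5)] Up to isomorphism, there is exactly one probability space of cardinality $\omega_1$ whose $\sigma$-algebra is countably generated and whose points are measurable and null.
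\end{enumerate}
\end{theorem}

Statement (5) is an analog at $\omega_1$ of the isomorphism theorem for standard probability spaces. The two reflection theorems for measure just mentioned hold in our model in stronger forms (Theorem~\ref{reflection}). For example, a function $F\colon\R^2\to\R$ is measurable there as soon as $F(x,g(x))$ is measurable for every real-analytic $g$.

Neither of the earlier constructions gives Theorem~\ref{main}. The category proof uses finite partial isomorphisms and finite supports. Both add Cohen reals, and a Cohen real makes the ground model null. In the model of \cite{RS}, statement (2) is false (Remark~\ref{bounding}).

Our forcing starts from a measure on the maps that we wish to use. A condition is a tree of Borel sets of maps, each of which has positive measure after conditioning on finitely many values of the map. Deciding one more value makes the measure singular, so we cannot ask the successors of a node to cover it in the sense of measure. We ask only that they cover it as far as can be seen by sampling the map at finitely many points outside a countable set. This weak covering relation survives conditioning on a new value (Lemma~\ref{conditioning}), which allows the isomorphism to grow. It also satisfies a Fubini inequality (Lemma~\ref{fubini}), which keeps sets nonnull. Our use of the latter is modeled on the proofs that Laver forcing preserves outer measure \cite{JS,Pa}; see \cite{GNR} for the role of Fubini properties in forcings of Laver type. The iteration is handled by a preservation theorem from \cite{Go}.

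Section~\ref{random} describes the measures on maps. In Section~\ref{results} we state a general form of Theorem~\ref{main} and draw its consequences. Sections~\ref{tests} and~\ref{forcing} contain the proof.

An \emph{envelope} of a set $A$ is a Borel set $H\supseteq A$ such that every Borel subset of $H\sm A$ is null. We write $m$ for the usual measure on $2^\omega$, and $\nu\res K$ for the measure $E\mapsto\nu(E\cap K)$. The isomorphism theorem for measures and the theorems of Jankov--von Neumann, Lusin--Novikov and Mycielski are used as stated in \cite[17.41, 18.1, 18.10, 19.1]{Ke}.

\section{Random bijections of Polish spaces}\label{random}

Let $X$ be a nonempty Polish space, and let $\lambda$ be an atomless $\sigma$-finite Borel measure on $X$ which is positive on nonempty open sets. In order to treat a map and its inverse together, put $Z=X\times2$, and call $X\times\{0\}$ and $X\times\{1\}$ the two \emph{sides} of $Z$. We identify a partial injection $f$ from $X$ to $X$ with the partial involution of $Z$ which exchanges $(x,0)$ and $(f(x),1)$. The domain of this involution is denoted by $\fld(f)$.

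A \emph{matching} is a finite partial injection. If $x,y\in Z\sm\fld(f)$ are on opposite sides, then $f+xy$ is the matching which extends $f$ by pairing $x$ with $y$. Once $x$ is given, ``almost every $y$'' and ``$dy$'' refer to $\lambda$ on the side opposite to $x$. Matchings $f_k$ converge to $f$ if they have as many pairs as $f$ and these, suitably listed, converge to the pairs of $f$.

\begin{definition}\label{drb}
A \emph{diffuse random bijection} of $(X,\lambda)$ consists of a Polish space $\Omega$, a continuous map $(t,x)\mapsto t(x)$ from $\Omega\times Z$ to $Z$ under which each $t$ represents a bijection of $X$, a bounded continuous positive function $(x,t)\mapsto J_x(t)$ on $Z\times\Omega$, and a finite Borel measure $\mu_f$ on $\Omega$ for each matching $f$, subject to the following requirements.
\begin{enumerate}
\item[(R1)] $\mu_\emptyset\neq0$, and $\mu_f$ is concentrated on $[f]=\{t:t\text{ extends }f\}$.
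\item[(R2)] The map $f\mapsto\int\psi\,d\mu_f$ is continuous for each bounded continuous $\psi$.
\item[(R3)] If $x\notin\fld(f)$ and $\psi$ is bounded and Borel, then
\[
\int\psi\,d\mu_f=\int\Bigl(\int\psi J_x\,d\mu_{f+xy}\Bigr)dy.
\]
\end{enumerate}
\end{definition}

Thus $\mu_f$, which may be zero, is an unnormalized conditional distribution of $t$ given that $t$ extends $f$. Probabilists will recognize the $\mu_f$ as Palm measures and (R3) as a formula of Kac--Rice type. We record two consequences.
\begin{enumerate}
\item[(N)] If $x\notin\fld(f)$, then a Borel set is $\mu_f$-null if and only if it is $\mu_{f+xy}$-null for almost every $y$.
\item[(H)] If $g\sq f$ and $\mu_f\neq0$, then $\mu_g\neq0$.
\end{enumerate}
The first is immediate from (R3). For the second, if $\mu_{g+xy}\neq0$ then by (R2) the same holds for all $y'$ near $y$, so $\mu_g\neq0$ by (N).

\begin{proposition}\label{cantor}
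There is a diffuse random bijection of $(2^\omega,m)$ consisting of isometries.
\end{proposition}

\begin{proof}
Let $\Omega$ be the compact group of isometries of $2^\omega$. An isometry $t$ is given by arbitrary bits $t_u$, $u\in2^{<\omega}$, through $t(x)(k)=x(k)+t_{x\res k}\bmod2$. If $[f]=\emptyset$, let $\mu_f=0$. Otherwise $[f]$ is obtained by prescribing the bits on the tree $T_f$ of initial segments of points of $\dom f$. Let $P_f$ be the probability measure on $[f]$ for which the other bits are fair and independent. If $f$ has $n$ pairs, then $nk-|T_f\cap2^{<k}|$ has a constant value $e(f)$ for large $k$. Put $\mu_f=2^{e(f)}P_f$ and $J=1$.

Both $e(f)$ and the truth value of $[f]\neq\emptyset$ are locally constant in $f$, and so is the $P_f$-distribution of any finitely many bits. This gives (R2). Suppose that $[f]\neq\emptyset$ and that $x\notin\dom f$ has exactly $\ell$ initial segments in $T_f$. Under $P_f$, the point $t(x)$ is uniformly distributed on a basic clopen set of measure $2^{-\ell}$. This is the set of $y$ with $[f+xy]\neq\emptyset$. For such $y$, the conditional distribution of $t$ given $t(x)=y$ is $P_{f+xy}$, and $e(f+xy)=e(f)+\ell$. This proves (R3) on side $0$. Finally, $P_f$ is the Haar measure on the coset $[f]$ and $e(f^{-1})=e(f)$. So inversion carries $\mu_f$ to $\mu_{f^{-1}}$, and (R3) holds on side $1$ as well.
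\end{proof}

For $G\colon\R^d\to\R^d$, let $\|G\|=\sup|G|+\sup\|DG\|$.

\begin{proposition}\label{euclid}
There is a diffuse random bijection of $\R^d$, with Lebesgue measure, consisting of diffeomorphisms $t$ which extend to entire maps and satisfy $\|t-\mathrm{id}\|<1/2$.
\end{proposition}

\begin{proof}
List as $\varphi_k$, $k<\omega$, the maps $x^\alpha\exp(-\sum_ix_i^2)\,\mathbf e_j$, where $x^\alpha$ is a monomial and $\mathbf e_j$ is a basis vector. Multiply each by a positive constant so that $\|\varphi_k\|\leq2^{-k}$, and $|\varphi_k|\leq2^{-k}$ on the ball of radius $k$ in $\mathbb C^d$. For $\xi$ in real $\ell^2$, the map $G_\xi=\sum_k\xi_k\varphi_k$ is entire and $\|G_\xi\|\leq2\|\xi\|_2$. Let $\Omega=\{\xi:\|G_\xi\|<1/2\}$, and let $\xi\in\Omega$ represent $t=\mathrm{id}+G_\xi$. By the contraction principle, $t$ is a diffeomorphism, and $t(x)$ and $t^{-1}(x)$ are continuous in $(\xi,x)$.

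Now let $\xi$ have independent centered Gaussian coordinates of variances $2^{-k}$. Its distribution has full support in $\ell^2$. Let $Q$ be its covariance operator. For $f=\{(x_i,y_i):i<n\}$, put $L_f\xi=(G_\xi(x_i))_{i<n}$ and $v_f=(y_i-x_i)_{i<n}$. By polynomial interpolation, $L_f$ maps onto $\R^{dn}$. So $L_f\xi$ has a Gaussian density; let $p_f$ be its value at $v_f$, with $p_\emptyset=1$. The conditional distribution of $\xi$ given $L_f\xi=v_f$ is the distribution $P_f$ of
\begin{equation}\label{gauss}
\xi+QL_f^*(L_fQL_f^*)^{-1}(v_f-L_f\xi).
\end{equation}
Let $w(\xi)=\max(0,\frac12-\|G_\xi\|)$ and $d\mu_f=p_f\,w\,dP_f$. Then (R1) holds. The operator $L_f$ depends continuously on $f$. If $\psi$ is bounded and continuous on $\Omega$, then $\psi w$, extended by zero, is bounded and continuous on $\ell^2$. Hence (R2) follows from (\ref{gauss}) by dominated convergence. On side $0$, (R3) holds with $J_x=1$, because conditioning a Gaussian vector in two steps is the same as conditioning it in one.

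On side $1$ take $J_y(t)=|\det Dt(t^{-1}(y))|$. Fix a bounded continuous $\psi\geq0$, and for $x\notin\dom f$ and $y\notin\ran f$ put
\[
F(x,y)=\int\psi(t)\,|\det Dt(x)|\,d\mu_{f\cup\{(x,y)\}}(t).
\]
This function is continuous by (\ref{gauss}). For nonnegative integrable $h$ and each $t$ we have $\int h(y)\,dy=\int h(t(x))|\det Dt(x)|\,dx$. Integrating against $\psi\,d\mu_f$ and using (R3) on side $0$, we get
\[
\int h(y)\,dy\int\psi\,d\mu_f=\iint h(y)F(x,y)\,dx\,dy.
\]
Hence $\int F(x,y)\,dx=\int\psi\,d\mu_f$ for almost every $y$. If $F(x,y)\neq0$, then $|x-y|<1/2$ and $|x-x_i|\geq\frac23|y-y_i|$ for all $i$. So, when $y$ ranges over a closed ball missing $\ran f$, the relevant $x$ lie in a compact set missing $\dom f$. It follows that $\int F(x,y)\,dx$ is continuous in $y\notin\ran f$, and the identity holds for all such $y$. This is (R3) for continuous $\psi\geq0$, and therefore for all bounded Borel $\psi$.
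\end{proof}

\section{Consistency results}\label{results}

\begin{definition}
A \emph{coloring} of $(X,\lambda)$ is a family of pairs $(A_i,B_i)$ of subsets of $X$ with the following properties. The $A_i$ are pairwise disjoint, and so are the $B_i$. For each $i$, either $A_i$ and $B_i$ are both full, or they are both countable and dense. The second alternative occurs for at most countably many $i$. The \emph{size} of the coloring is the cardinality of $\bigcup_i(A_i\cup B_i)$.
\end{definition}

The next theorem is proved in Section~\ref{forcing}.

\begin{theorem}\label{general}
Every model of $\mathrm{GCH}$ has a cardinal-preserving forcing extension in which $2^\omega=\omega_2$ and the following hold.
\begin{enumerate}
\item[\rm(a)] For any $\sigma$-finite Borel measure on a Polish space, every set has a subset of cardinality at most $\omega_1$ with the same envelope.
\item[\rm(b)] For every diffuse random bijection $\Omega$ of a space $(X,\lambda)$ and every coloring $(A_i,B_i)$ of $(X,\lambda)$ of size at most $\omega_1$, there is a $t\in\Omega$ such that $t[A_i]=B_i$ for all $i$.
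\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (a) and (b). Then (1) is clear, and (3) and (4) follow from Propositions~\ref{euclid} and~\ref{cantor}. For $d=1$ the maps of Proposition~\ref{euclid} are increasing.

For (2), it is therefore enough to show that a set $A$ which is nonnull in every interval is order-isomorphic to a full set. Let $H$ be an envelope of $A$, and take a probability measure equivalent to Lebesgue measure restricted to $H$. Its distribution function is an increasing homeomorphism of $\R$ onto $(0,1)$ which takes $A$ to a full subset of $(0,1)$. Compose it with an increasing diffeomorphism of $(0,1)$ onto $\R$.

A full subset of $2^\omega$ of cardinality $\omega_1$, with its relative Borel sets and the measure induced by $m$, is a space as in (5). Conversely, given a space as in (5), a countable generating family embeds it in $2^\omega$ so that its $\sigma$-algebra becomes the trace of the Borel sets. The image measure is atomless, and the image of the space is full for it. By the isomorphism theorem for measures, we may assume that this measure is $m$. Since isometries preserve $m$, (5) follows from (4).
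\end{proof}

Using countable colors, we can also make the isomorphism in (2) match given sequences of disjoint countable dense subsets, as is done for category in \cite[Section~4]{BM}. We turn to reflection.

\begin{theorem}\label{reflection}
Assume {\rm(a)} and {\rm(b)}.
\begin{enumerate}
\item[\rm(i)] If $\rho$ is a Borel probability measure on $\R$ and $A\sq\R$ is Lebesgue nonnull, then there is an entire function $s$, real on $\R$ and with $1/2<s'<3/2$ there, such that $\{x\in\R:s(x)\in A\}$ is not $\rho$-null.
\item[\rm(ii)] If $A\sq\R^2$ is not Lebesgue measurable, then there is a real-analytic $g\colon\R\to\R$ such that $\{x:(x,g(x))\in A\}$ is not Lebesgue measurable.
\end{enumerate}
\end{theorem}

\begin{proof}
Applying (a) to a Bernstein set and its complement, fix disjoint full sets $Y_0,Y_1\sq\R$ of cardinality $\omega_1$.

(i) Let $H$ be an envelope of $A$. By (a), choose a full set $B\sq A\cup(\R\sm H)$ and a $\rho$-full set $M$, both of cardinality at most $\omega_1$. Take $t$ as in Proposition~\ref{euclid} with $t[M+Y_0]=B$. By Fubini's theorem, the Borel set of $y$ with $\rho(t^{-1}[H]-y)>0$ has positive Lebesgue measure, so it contains some $y\in Y_0$. Put $s(x)=t(x+y)$. Then $M\cap s^{-1}[H]$ is not $\rho$-null, and $s$ maps it into $B\cap H\sq A$.

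(ii) Let $E_0=A$ and $E_1=\R^2\sm A$. The intersection $H$ of envelopes of $E_0$ and $E_1$ has positive measure. For $i<2$, let $A_i=Y_i\times Y_0$, and choose a full set $B_i\sq(E_i\cap H)\cup(A_i\sm H)$ of cardinality $\omega_1$. These sets form a coloring. Take $t$ as in Proposition~\ref{euclid} with $t[A_i]=B_i$, and choose $y\in Y_0$ so that $H'=\{x:t(x,y)\in H\}$ has positive measure. Write $t(x,y)=(u(x),v(x))$. Then $1/2<u'<3/2$, so $g=v\circ u^{-1}$ is real-analytic on $\R$. For both values of $i$, the set $\{x:(x,g(x))\in E_i\}$ contains $u[Y_i\cap H']$, which has envelope $u[H']$. Hence these two complementary sets are not measurable.
\end{proof}

Applying (ii) to the sets $\{F>c\}$ gives the statement about functions in the introduction. By (i), every nonnull set of reals has subsets of positive finite Hausdorff outer measure in each dimension strictly between $0$ and $1$. The proof of (i) works equally well for isometries of $2^\omega$. It then gives \cite[Theorem~5.1]{BM}, with the addition that the perfect set can be an isometric copy of any perfect null set chosen in advance.

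\begin{remark}
In (ii), ``real-analytic'' cannot be replaced by ``algebraic''. In ZFC we can recursively pick a point from each closed subset of $\R^2$ of positive measure so that all the coordinates used are algebraically independent. The resulting set is full. By counting transcendence degrees, it meets each algebraic curve in a finite set, and in particular it is not measurable.
\end{remark}

\begin{remark}
The isomorphism theorems for measure and for category cannot hold in the same model. By (1) there is a meager full set $A\sq\R$ of cardinality $\omega_1$. If $|E|=\omega_1$, then by (3) the set $A\cup E$ is the image of $A$ under a homeomorphism of $\R$. So every set of cardinality $\omega_1$ is meager.
\end{remark}

\begin{remark}\label{bounding}
Statement (2) fails in every proper $\omega^\omega$-bounding extension of a model of CH which preserves outer measure, and so in the model of \cite{RS}. In the ground model take a full Sierpi\'nski set $B\supseteq\Q$ and an uncountable set $L$ concentrated on $\Q$. Each countable subset of $B$ is a relative $G_\delta$. This remains true in the extension, because new countable subsets of $B$ are covered by old ones. Each new open set containing $\Q$ contains an old one which contains $\Q$, so $L$ remains concentrated on $\Q$. Thus $\Q$ is not a relative $G_\delta$ in $B\cup L$, and the full sets $B$ and $B\cup L$ are not homeomorphic.
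\end{remark}

\begin{problem}
Are (1) and (2) together consistent with $2^\omega>\omega_2$? Is (5) consistent with $\mathfrak d=\omega_1$?
\end{problem}

\section{Testing a bijection at finitely many points}\label{tests}

In this section we work in ZFC with a fixed diffuse random bijection.

\begin{definition}
A \emph{deterministic test} of length $n$ consists of Borel maps $g_i\colon Z^i\to Z$, $i<n$, and a bounded Borel map $\varphi\colon Z^n\to\R$. To run it on $t\in\Omega$, we make the \emph{queries} $g_i(w_0,\dots,w_{i-1})$ in turn and receive the \emph{answers} $w_i=t(g_i(w_0,\dots,w_{i-1}))$. The \emph{payoff} is $\varphi(w_0,\dots,w_{n-1})$.

A \emph{test} $\Phi$ is defined in the same way, except that all the maps have a further argument $r\in[0,1]$, the \emph{seed}. The \emph{transcript} of a run consists of the seed and the answers. We write $\Phi(t)$ for the integral of the payoff with respect to $r$. ``Under $\mu_f$'' means that the pairs $(r,t)$ carry the product of Lebesgue measure and $\mu_f$.

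A point $c\in Z$ is an \emph{atom} of $\Phi$ if the event that $c$ is queried has positive measure under $\mu_\emptyset$. We say that $\Phi$ \emph{avoids} $C\sq Z$ if it has no atom in $C$. A subset of $\Omega$ is \emph{$C$-open} if it is a countable union of sets $\{\Phi>0\}$ with $\Phi$ avoiding $C$.
\end{definition}

A test has only countably many atoms. Any standard probability space may serve as the space of seeds. A \emph{Borel family} of tests is a family of tests of one length, with payoffs in $[-1,1]$, whose maps are jointly Borel in their arguments and the parameter.

\begin{lemma}\label{continuity}
Suppose that $\Phi$ avoids $\fld(f)$.
\begin{enumerate}
\item[\rm(i)] A Borel set of transcripts which is null under $\mu_\emptyset$ is null under $\mu_f$.
\item[\rm(ii)] For bounded continuous $\psi$, the map $f'\mapsto\int\psi\Phi\,d\mu_{f'}$ is continuous at $f$.
\end{enumerate}
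\end{lemma}

\begin{proof}
(i) After fixing the seed, it suffices to prove the following for deterministic tests: if $g\sq f$, and the set of $t$ which produce a query in $\fld(f)\sm\fld(g)$ or a transcript in the Borel set $T$ is $\mu_g$-null, then the set of $t$ which produce a transcript in $T$ is $\mu_f$-null.

We use induction on the length. We may assume that $\mu_f\neq0$, so $\mu_g\neq0$ by (H). If the length is $0$, then $T$ is empty. Otherwise the first query $x$ is not in $\fld(f)\sm\fld(g)$. If $x\in\fld(g)$, its answer is the same under both measures, and the induction hypothesis applies to the rest of the test. Suppose that $x\notin\fld(f)$. By (N), for almost every $y$, the test which remains after the answer $y$ satisfies the hypothesis for $g+xy\sq f+xy$ and the corresponding section of $T$. Apply the induction hypothesis and then (N) for $f$.

(ii) Let $f_k\to f$. Suppose that $g$ is a matching with $\fld(g)\cap\fld(f)=\emptyset$, and that $F(t)$ is the payoff of a deterministic test which makes no query in $\fld(f)$ for $\mu_{g\cup f}$-almost every $t$. We show by induction on the length that
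\begin{equation}\label{conv}
\int\psi F\,d\mu_{g\cup f_k}\longrightarrow\int\psi F\,d\mu_{g\cup f}
\end{equation}
for all bounded continuous $\psi$. By (i), this applies with $g=\emptyset$ to almost every seed of $\Phi$, and (ii) then follows by bounded convergence.

If the length is $0$ or $\mu_{g\cup f}=0$, then (\ref{conv}) follows from (R2). Otherwise the first query $x$ is not in $\fld(f)$. If $x\in\fld(g)$, its answer is fixed and we use the induction hypothesis. If not, then for large $k$, by (R3), the left side of (\ref{conv}) is $\int a_k(y)\,dy$, where
\[
a_k(y)=\int\psi J_xF_y\,d\mu_{(g+xy)\cup f_k}
\]
and $F_y$ is the payoff of the test which remains after the answer $y$. The functions $|a_k|$ are bounded by a fixed multiple of $b_k(y)=\int J_x\,d\mu_{(g+xy)\cup f_k}$. Define $a$ and $b$ likewise with $f$ in place of $f_k$. By (N) and the induction hypothesis, $a_k\to a$ almost everywhere. By (R2) and (R3), $b_k\to b$ almost everywhere and $\int b_k\to\int b<\infty$. The generalized dominated convergence theorem gives $\int a_k\to\int a$, which is (\ref{conv}).
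\end{proof}

\begin{lemma}\label{open}
Let $C\sq Z$.
\begin{enumerate}
\item[\rm(i)] The functions $\Phi(t)$ given by tests avoiding $C$ form an algebra containing the constants. The $C$-open sets include $\Omega$ and are closed under finite intersections.
\item[\rm(ii)] For each $j<\omega$, let $(\Phi_{j,z})_{z\in2^\omega}$ be a Borel family of tests avoiding $C$. Put $E_z=\bigcup_j\{\Phi_{j,z}>0\}$. Then $\{t:m(\{z:t\in E_z\})>\varepsilon\}$ is $C$-open for each $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) To add or multiply two tests, run them with independent seeds and add or multiply the payoffs. The open quadrant is a countable union of discs, so $\{\Phi>0\}\cap\{\Phi'>0\}$ is a countable union of sets $\{P(\Phi,\Phi')>0\}$ with $P$ a polynomial.

(ii) For $k\geq1$ and $u\in[-1,1]^k$, let $F_k(u)=\min(1,k\sum_{j<k}\max(u_j,0))$. Choose a polynomial $P_k$ with $F_k-1/k\leq P_k\leq F_k$ on this cube. By including $z$ in the seed, we see that
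\[
\Psi_k(t)=\int P_k(\Phi_{0,z}(t),\dots,\Phi_{k-1,z}(t))\,dm(z)
\]
is given by a test avoiding $C$. Since $\sup_k\Psi_k(t)=m(\{z:t\in E_z\})$, the set in question is $\bigcup_k\{\Psi_k>\varepsilon\}$.
\end{proof}

\begin{lemma}\label{universal}
There are tests $\Phi^e$, $e\in\cE=\omega\times\omega^\omega$, forming a Borel family on each $\{n\}\times\omega^\omega$, with the following property. For every test $\Phi$ there is an $e$ such that $\Phi^e$ has the same atoms as $\Phi$, and $\{\Phi^e>0\}=\{\Phi>0\}$ modulo $\mu_f$ whenever $\Phi$ avoids $\fld(f)$.
\end{lemma}

\begin{proof}
Given uncountable Polish spaces $Y$ and $Y'$, there is a Borel map $\omega^\omega\times Y\to Y'$ such that every Borel map $Y\to Y'$ agrees with one of its sections almost everywhere, for any prescribed finite measure. (Identify $Y'$ with $2^\omega$ by a Borel isomorphism, and use a universal $G_\delta$ set for each coordinate.) Use such maps to parametrize the $g_i$ and $\varphi$ for each length $n$.

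Given $\Phi$, rescale its payoff into $[-1,1]$. Replace each of its maps by a section which agrees with it almost everywhere for the distribution of its arguments under $\mu_\emptyset$. The transcripts of $\Phi$ along which some map has been changed form a null set under $\mu_\emptyset$. By Lemma~\ref{continuity}(i), this set is also null under $\mu_f$ if $\Phi$ avoids $\fld(f)$. Outside it, the two tests run identically.
\end{proof}

The relations ``$c$ is an atom of $\Phi^e$'' and ``$\mu_f(K\cap\{\Phi^e>0\})>0$'' are Borel in all their variables, when $K$ ranges over the sections of a Borel set. Suppose that a Borel set of pairs $(y,e)$ has nonnull projection to the first coordinate. By the Jankov--von Neumann theorem, it contains the graph of a Borel map $y\mapsto e(y)$, defined on a nonnull Borel set, such that all the $\Phi^{e(y)}$ have the same length. For the remaining $y$, take a test of that length with payoff $0$ and no atoms. We say that the resulting Borel family is obtained by \emph{selection}.

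\begin{definition}
A \emph{piece over} $C\sq Z$ is a measure $\mu_f\res K$ with $K$ Borel and $\fld(f)\sq C$. For a measure $\nu$ on $\Omega$ and a family $\cS$ of such measures, we write $\nu\cv_C\cS$ if every $C$-open set which is null for all members of $\cS$ is null for $\nu$.
\end{definition}

This is the covering relation described in the introduction. It persists when $C$ or $\cS$ is enlarged. If the measures are pieces over $C$ and the relation fails, then by Lemma~\ref{universal} the failure is witnessed by a set $\{\Phi^e>0\}$ with $\Phi^e$ avoiding $C$. The next three lemmas are the properties of $\cv$ that we need.

\begin{lemma}\label{conditioning}
Let $C$ be countable and let $c\in Z\sm C$. Suppose that $\fld(f)$ and all $\fld(f_i)$, $i<\omega$, are contained in $C$, and that $\mu_f\res K\cv_C\{\mu_{f_i}\res K_i:i<\omega\}$. Then for almost every $y$,
\[
\mu_{f+cy}\res K\ \cv_{C\cup\{c,y\}}\ \{\mu_{f_i+cy}\res K_i:i<\omega\}.
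\]
\end{lemma}

\begin{proof}
Suppose not. By selection there is a Borel family $(\Phi_y)$ such that $\Phi_y$ avoids $C\cup\{c,y\}$, the set $\{\Phi_y>0\}$ is null for each $\mu_{f_i+cy}\res K_i$, and for a nonnull set of $y$ it is not null for $\mu_{f+cy}\res K$. Let $\Phi$ be the test which queries $c$ and then, on receiving the answer $y$, runs $\Phi_y$.

Fix $c'\in C$. By Lemma~\ref{continuity}(i), the event that $\Phi_y$ queries $c'$ is null under $\mu_{\emptyset+cy}$. By (N), $c'$ is not an atom of $\Phi$. Thus $\Phi$ avoids $C$. Since $\Phi(t)=\Phi_y(t)$ when $t(c)=y$, (N) shows that $\{\Phi>0\}$ is null for each $\mu_{f_i}\res K_i$ and not for $\mu_f\res K$. This contradicts the hypothesis.
\end{proof}

Let $\nu$ be a finite measure on $\Omega$ and let $W\sq2^\omega\times\Omega$ be Borel. We say that $W$ is \emph{$\varepsilon$-small for $\nu$} if $m(\{z:(z,t)\in W\})\leq\varepsilon$ for $\nu$-almost every $t$. For $z\in2^\omega$ we write
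\[
\nu[W,z]=\nu\res\{t:(z,t)\notin W\}.
\]

\begin{lemma}\label{fubini}
Let $C$ be countable, and let $\nu$ and $\nu_i$, $i<\omega$, be pieces over $C$ with $\nu\cv_C\{\nu_i:i<\omega\}$. If each $W_i$ is $\varepsilon$-small for $\nu_i$, then there is a $W$ which is $\varepsilon$-small for $\nu$ such that
\[
\nu[W,z]\cv_C\{\nu_i[W_i,z]:i<\omega\}\quad\text{for almost every }z.
\]
\end{lemma}

\begin{proof}
Consider the sets $E=\{(z,t):t\in E_z\}$, with $(E_z)$ as in Lemma~\ref{open}(ii), such that $E\sm W_i$ is $(m\times\nu_i)$-null for all $i$. They include $\emptyset$ and are closed under countable unions. Let $W$ be one of largest $(m\times\nu)$-measure.

The set of $t$ with $m(\{z:(z,t)\in W\})>\varepsilon$ is $C$-open by Lemma~\ref{open}(ii). It is null for each $\nu_i$, and hence for $\nu$. So $W$ is $\varepsilon$-small for $\nu$. Suppose that the displayed relation fails for a nonnull set of $z$. Selection gives a Borel family $(\Phi_z)$ of tests avoiding $C$ such that $\{\Phi_z>0\}$ is always null for every $\nu_i[W_i,z]$, and is not null for $\nu[W,z]$ on a nonnull set of $z$. Adding $\{(z,t):\Phi_z(t)>0\}$ to $W$ contradicts the choice of $W$.
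\end{proof}

Call $S\sq Z$ \emph{thin} if for any continuous injections $h_j\colon2^\omega\to Z$, $j<\omega$, there is a $u\in2^\omega$ with $h_j(u)\notin S$ for all $j$. For example, every set of cardinality less than the continuum is thin.

\begin{lemma}\label{countable}
Let $S$ be thin and let $C$ be countable. Suppose that $\nu$ and the members of $\cS$ are pieces over $S$, and that $\nu\cv_{S\cup C}\cS$. Then $\nu\cv_{C'}\cS'$ for some countable $C'\sq Z$ and some countable $\cS'\sq\cS$.
\end{lemma}

\begin{proof}
We first find $\cS'$. Fix a countable set of bounded continuous functions on $\Omega$ which is dense in $L^1$ of every finite Borel measure. For each $\psi$ in this set, each rational $\delta>0$ and each $n$, consider the pairs $(g,L)$ such that $g$ has $n$ pairs, $\fld(g)\sq S$, $\mu_g\res L\in\cS$ and $\int|1_L-\psi|\,d\mu_g<\delta$. Choose countably many of them whose matchings are dense among the matchings of all of them. Let $\cS'$ consist of the pieces $\mu_g\res L$ so chosen.

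To see that $\nu\cv_{S\cup C}\cS'$, let $\Phi$ avoid $S\cup C$ and satisfy $\nu(\{\Phi>0\})>0$. Then $\{\Phi>0\}$ is not null for some $\mu_g\res L\in\cS$. Approximate $\max(\Phi,0)$ from below by a polynomial in $\Phi$, and rescale. This gives a test $\Psi$ avoiding $S\cup C$ and a rational $\delta>0$ with
\[
|\Psi|\leq1,\qquad\{\Psi>0\}\sq\{\Phi>0\},\qquad\int_L\Psi\,d\mu_g>2\delta.
\]
Take $\psi$ with $\int|1_L-\psi|\,d\mu_g<\delta$. Then $\int\psi\Psi\,d\mu_g>\delta$. By Lemma~\ref{continuity}(ii), one of the pairs $(g',L')$ chosen for $\psi$ and $\delta$ satisfies $\int\psi\Psi\,d\mu_{g'}>\delta$. So $\int_{L'}\Psi\,d\mu_{g'}>0$, and $\{\Phi>0\}$ is not null for $\mu_{g'}\res L'$.

Now enlarge $C$, keeping it countable, so that $\nu$ and the members of $\cS'$ are pieces over $C$. Let $\cB$ be the Borel set of $e\in\cE$ such that $\Phi^e$ avoids $C$ and $\{\Phi^e>0\}$ is null for all members of $\cS'$ but not for $\nu$. For each $e\in\cB$, the test $\Phi^e$ has an atom in $S$. Say that $\cB'\sq\cB$ is \emph{pierced} if some countable set contains an atom of $\Phi^e$ for every $e\in\cB'$. It suffices to show that $\cB$ is pierced, for we can then obtain $C'$ by adding the countable set to $C$.

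Suppose that it is not. By the Lusin--Novikov theorem, there are Borel maps $c_j\colon\cB\to Z$ such that $\{c_j(e):j<\omega\}$ is the set of atoms of $\Phi^e$. Give $\cB$ a Polish topology in which they are continuous. The union of all pierced open sets is pierced. Its complement $F$ is therefore a nonempty closed set with no nonempty relatively open pierced subset. In particular, no $c_j$ is constant on a nonempty open subset of $F$. So $F$ is perfect, and each relation $c_j(e)=c_j(e')$ is closed and nowhere dense in $F^2$. By Mycielski's theorem, $F$ contains a Cantor set on which every $c_j$ is one-to-one. Since $S$ is thin, some $e$ in this Cantor set has $c_j(e)\notin S$ for all $j$, a contradiction.
\end{proof}

\section{Isomorphisms of full sets}\label{forcing}

Fix a diffuse random bijection, a complete compatible metric on $\Omega$ bounded by $1$, and a coloring $(A_i,B_i)$. Place the $A_i$ on side $0$ of $Z$ and the $B_i$ on side $1$. Let $S\sq Z$ be the union of all these sets, and let $D$ be the union of the countable ones. The \emph{partner set} of a point of $A_i$ is $B_i$, and that of a point of $B_i$ is $A_i$. Until we come to the iteration, \emph{we assume that $S$ is thin}.

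A \emph{cell} is a Borel set $K\sq\Omega$ such that $K\sq[f]$ and $\mu_f(K)>0$ for some matching $f\sq\bigcup_iA_i\times B_i$. By (N), if $x\notin\fld(f)$ then every set $\{t:t(x)=y\}$ is $\mu_f$-null. So $f$ is determined by $K$. We denote it by $f_K$, and put $\nu_K=\mu_{f_K}\res K$. For the same reason,
\begin{equation}\label{cells}
\text{if $K'\sq K$ are cells, then $f_K\sq f_{K'}$, and $\nu_K(K')=0$ unless $f_K=f_{K'}$.}
\end{equation}

\begin{definition}
A condition $p\in\PP$ consists of a nonempty tree $T\sq\omega^{<\omega}$, cells $K_s$ for $s\in T$, and a countable set $C\sq Z$, such that the following hold.
\begin{enumerate}
\item[(P1)] $K_s$ has diameter at most $2^{-|s|}$, and $s\sq s'$ implies $K_{s'}\sq K_s$.
\item[(P2)] $C$ contains $D$ and all the sets $\fld(f_{K_s})$.
\item[(P3)] $\nu_{K_s}\cv_C\{\nu_{K_{s'}}:s'\text{ is an immediate successor of }s\}$ for each $s\in T$.
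\item[(P4)] For each $c\in C\cap S$ there is an $n$ such that $c\in\fld(f_{K_s})$ whenever $|s|\geq n$.
\end{enumerate}
We put $q\leq p$ if there is a map $h\colon T^q\to T^p$ such that $s\subsetneq s'$ implies $h(s)\subsetneq h(s')$, and $K^q_s\sq K^p_{h(s)}$ for all $s$. We write $q\ll p$ if $h$ can be chosen with $h(\emptyset)\neq\emptyset$.
\end{definition}

This is a preorder, to which we tacitly add a largest element when iterating. We write $K_p$, $f_p$ and $\nu_p$ for the cell at the root of $p$, its matching and its measure. Since $\Omega$ is $C$-open, (P3) shows that $T$ has no terminal nodes. For $s\in T$, let $p[s]$ be the condition with tree $\{u:s^\frown u\in T\}$, cells $K_{s^\frown u}$ and the same set $C$. Then $p[s]\leq p$, and
\begin{equation}\label{predense}
\text{for each $n$, the set $\{p[s]:s\in T,\ |s|=n\}$ is predense below $p$.}
\end{equation}
Indeed, if $h$ witnesses $q\leq p$ and $u\in T^q$ has length $n$, then $q[u]\leq p[h(u)\res n]$.

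\begin{lemma}
$\PP$ is nonempty.
\end{lemma}

\begin{proof}
We build a condition with $C=D$ and root $\Omega$ whose cells have the form $[f]\cap O$, with $O$ open and $\fld(f)\sq D$. If $D\neq\emptyset$, list it as $d_n$, $n<\omega$. Given a cell $[f]\cap O$ at level $n$, write $O$ as a countable union of open sets $O'$ of diameter at most $2^{-n-1}$. If $D=\emptyset$ or $d_n\in\fld(f)$, use as successors the sets $[f]\cap O'$ of positive $\mu_f$-measure. Then (P3) is clear.

Otherwise use the sets $[f+d_ny']\cap O'$ of positive $\mu_{f+d_ny'}$-measure, with $y'$ in the partner set of $d_n$. To check (P3), let $\Phi$ avoid $D$ and satisfy $\mu_f(O\cap\{\Phi>0\})>0$. By (N), there are an $O'$ and a point $y$, not an atom of $\Phi$, with $\mu_{f+d_ny}(O'\cap\{\Phi>0\})>0$. Choose a continuous $\psi\colon\Omega\to[0,1]$ which vanishes off $O'$ and has $\int\psi\Phi\,d\mu_{f+d_ny}>0$. By Lemma~\ref{continuity}(ii), this inequality still holds when $y$ is replaced by a nearby point $y'$ of the dense partner set. Hence $\mu_{f+d_ny'}(O'\cap\{\Phi>0\})>0$.
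\end{proof}

\begin{lemma}\label{adds}
For each $c\in S$, the set $\cD_c=\{p:c\in\fld(f_p)\}$ is dense and open. Forcing with $\PP$ adds a $t\in\Omega$ such that $t[A_i]=B_i$ for all $i$.
\end{lemma}

\begin{proof}
Openness follows from (\ref{cells}). Let $p=(T,(K_s),C)$, and write $f_s=f_{K_s}$. If $c\in C$, then some $p[s]$ is in $\cD_c$ by (P4). Otherwise $c\notin D$, so the partner set of $c$ is full. Put $\nu_s^y=\mu_{f_s+cy}\res K_s$. By (N), the Borel set of $y$ with $\nu_\emptyset^y\neq0$ has positive measure. By Lemma~\ref{conditioning}, almost every $y$ satisfies
\[
\nu_s^y\cv_{C\cup\{c,y\}}\{\nu^y_{s'}:s'\text{ is an immediate successor of }s\}\quad\text{for all }s\in T.
\]
Choose a point $y\notin C$ in the partner set of $c$ with both properties. Replace $K_s$ by $K_s\cap[f_s+cy]$ and $C$ by $C\cup\{c,y\}$, and delete each node with $\nu_s^y=0$ together with its extensions. The result is a condition in $\cD_c$ below $p$.

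If $G$ is generic, the cells $K_p$, $p\in G$, form a filter base with members of arbitrarily small diameter. They converge to a point $t$ of $\Omega$ as interpreted in $V[G]$. Each $[f]$ is closed, so $t$ extends $f_p$ for all $p\in G$. Thus $t$ sends every point of $S$ into its partner set.
\end{proof}

\begin{lemma}\label{step}
If $p\in\PP$ and $\cD\sq\PP$ is dense, then there are conditions $p_i\in\cD$, $i<\omega$, and a countable $C'\sq Z$ such that $p_i\ll p$ and $\nu_p\cv_{C'}\{\nu_{p_i}:i<\omega\}$.
\end{lemma}

\begin{proof}
Let $p=(T,(K_s),C)$. By Lemma~\ref{countable}, it suffices to show that
\[
\nu_p\cv_{S\cup C}\{\nu_q:q\in\cD,\ q\ll p\}.
\]
Let $E$ be $(S\cup C)$-open with $\nu_p(E)>0$. Replace each $K_s$ by $K_s\cap E$, and delete each node with $\nu_{K_s}(E)=0$ together with its extensions. Since the intersection of $E$ with a $C$-open set is $C$-open, (P3) still holds, and we have a condition $p'\leq p$. Take $s\in T^{p'}$ of length $1$ and $q\in\cD$ below $p'[s]$. Then $q\ll p$ and $K_q\sq E$, so $\nu_q(E)>0$.
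\end{proof}

To iterate, we must be able to keep a \emph{prescribed} random real random over a countable model. We prepare for this by determining in advance the part of each cell which a given real forces us to discard.

Fix a rational $\varepsilon>0$. A \emph{state} is a pair $\sigma=(p,\dot O)$ such that $p$ forces $\dot O$ to be an open subset of $2^\omega$ of measure less than $\varepsilon$. Let $\nu_\sigma=\nu_p$, and let $U_\sigma$ be the union of the basic clopen sets which $p$ forces to be contained in $\dot O$. Then $m(U_\sigma)\leq\varepsilon$. A \emph{task} is a pair $\tau=(\cD,\dot M)$, where $\cD\sq\PP$ is dense and open and $\dot M$ names a null Borel subset of $2^\omega$. (We use nice names for codes, so that the states and tasks form sets.) A state $(p',\dot O')$ is a \emph{$\tau$-successor} of $\sigma$ if
\[
p'\ll p,\qquad p'\in\cD,\qquad p'\Vdash\dot O\cup\dot M\sq\dot O'.
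\]

\begin{lemma}\label{fixed}
There are Borel sets $W_\sigma\sq2^\omega\times\Omega$, one for each state, such that:
\begin{enumerate}
\item[\rm(i)] $W_\sigma$ contains $U_\sigma\times\Omega$ and is $\varepsilon$-small for $\nu_\sigma$;
\item[\rm(ii)] for each state $\sigma$ and task $\tau$, there are $\tau$-successors $\sigma_i$ of $\sigma$ and a countable $C\sq Z$ such that for almost every $z$,
\[
\nu_\sigma[W_\sigma,z]\cv_C\{\nu_{\sigma_i}[W_{\sigma_i},z]:i<\omega\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider all systems $W=(W_\sigma)$ with $W_\sigma$ in the measure algebra of $m\times\nu_\sigma$, ordered coordinatewise. Call such a system \emph{small} if each $W_\sigma$ is $\varepsilon$-small for $\nu_\sigma$. In a measure algebra, the supremum of an upward directed family is the supremum of an increasing sequence from that family. So directed suprema of small systems are small.

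Given $W$, $\sigma$ and $\tau$, call an element $Y$ of the measure algebra of $m\times\nu_\sigma$ \emph{sufficient} if (ii) holds for $\sigma$ and $\tau$ with $\nu_\sigma[Y,z]$ on the left. The sufficient elements include the unit and are closed upward. They are closed under countable meets, as we see by taking the unions of the witnessing families and of the witnessing sets $C$. Hence there is a least one, which we call $\Gamma_\tau(W)_\sigma$. Let $\Gamma(W)=\sup_\tau\Gamma_\tau(W)$. The operators $\Gamma_\tau$ and $\Gamma$ are monotone.

We claim that $\Gamma(W)$ is small if $W$ is. Let $\sigma=(p,\dot O)$ and $\tau=(\cD,\dot M)$. There is a name $\dot O'$ which $p$ forces to be an open set of measure less than $\varepsilon$ containing $\dot O\cup\dot M$. Take the $p_i$ and $C'$ from Lemma~\ref{step}, and enlarge $C'$ so that $\nu_p$ and the $\nu_{p_i}$ are pieces over it. The states $(p_i,\dot O')$ are $\tau$-successors of $\sigma$, so Lemma~\ref{fubini} gives an $\varepsilon$-small sufficient element. Thus $\Gamma_\tau(W)$ is small. Given two tasks, form a third by intersecting their dense sets and joining their null sets. An element which is sufficient for the third is sufficient for the first two. So the systems $\Gamma_\tau(W)$ are upward directed, and the claim follows.

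The system $W^0_\sigma=U_\sigma\times\Omega$ is small. If $\sigma_i$ is a $\tau$-successor of $\sigma$, then $U_\sigma\sq U_{\sigma_i}$, so $\nu_{\sigma_i}[W^0_{\sigma_i},z]=0$ for $z\in U_\sigma$. Since $\Omega$ is $C$-open, any $Y$ which is sufficient for $W^0$, $\sigma$ and $\tau$ has $\nu_\sigma[Y,z]=0$ for almost every $z\in U_\sigma$. Hence $W^0\leq\Gamma(W^0)$.

Let $W^{\alpha+1}=\Gamma(W^\alpha)$, and take suprema at limit ordinals. This is an increasing sequence of small systems, so it reaches a small system $W$ with $\Gamma(W)=W$. Then $W\geq\Gamma_\tau(W)$ for every $\tau$, which gives (ii). Choose Borel representatives containing $U_\sigma\times\Omega$.
\end{proof}

Put $H_\sigma=\{z:\nu_\sigma[W_\sigma,z]=0\}$. By Fubini's theorem and Lemma~\ref{fixed}(i),
\begin{equation}\label{bad}
m(H_\sigma)\leq\varepsilon.
\end{equation}
From now on, $N$ is a countable elementary submodel of $H(\theta)$, for a large regular $\theta$, with $\PP\in N$. By elementarity we may assume that $N$ contains the data from which $\PP$ was defined and a choice of the sets $W_\sigma$ for all rational $\varepsilon$.

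\begin{lemma}\label{fusion}
Let $\sigma=(p,\dot O)\in N$ be a state, and let $z\notin H_\sigma$ be random over $N$. Then there is an $(N,\PP)$-generic $q\leq p$ which forces that $z\notin\dot O$ and that $z$ is random over $N[\dot G]$.
\end{lemma}

\begin{proof}
List the tasks in $N$ as $\tau_n$, $n<\omega$. We build a tree $T$ and states $\sigma_u=(p_u,\dot O_u)\in N$, $u\in T$, with $z\notin H_{\sigma_u}$. Let $\sigma_\emptyset=\sigma$. If $|u|=n$, choose in $N$ witnesses to Lemma~\ref{fixed}(ii) for $\sigma_u$ and $\tau_n$. The exceptional null set can be taken in $N$, so the displayed relation holds for our $z$. Attach to the immediate successors of $u$ those witnessing states $\sigma'$ for which $z\notin H_{\sigma'}$. The others contribute only the zero measure.

Put $C=N\cap Z$ and $f_u=f_{p_u}$, and let
\[
L_u=\{t\in K_{p_u}:(z,t)\notin W_{\sigma_u}\},\qquad K_u=\bigcup_{v\supseteq u}L_v.
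\]
Then $\mu_{f_u}(L_u)>0$, and
\begin{equation}\label{levels}
\mu_{f_u}\res L_u\cv_C\{\mu_{f_{u'}}\res L_{u'}:u'\text{ is an immediate successor of }u\}.
\end{equation}
Since $L_u\sq K_u\sq K_{p_u}$, the set $K_u$ is a cell with matching $f_u$. Let $q=(T,(K_u),C)$.

For each immediate successor $u'$ of a node $u$, fix a map witnessing $p_{u'}\ll p_u$. Composing these gives maps $h_{uv}\colon T^{p_v}\to T^{p_u}$ for $u\sq v$. For fixed $u$, the map $v\mapsto h_{uv}(\emptyset)$ is strictly increasing, and $K_v$ is contained in the cell of $p_u$ at $h_{uv}(\emptyset)$. Taking $u=\emptyset$ gives (P1). Once we know that $q$ is a condition, these maps also show that
\begin{equation}\label{below}
q[u]\leq p_u\quad\text{for all }u\in T.
\end{equation}

Requirement (P2) is clear. If $c\in C\cap S$, then $\cD_c$ occurs in some task $\tau_n$, so $c\in\fld(f_u)$ whenever $|u|>n$. This gives (P4). For (P3), let $E$ be $C$-open with $\mu_{f_u}(E\cap K_u)>0$. Then $\mu_{f_u}(E\cap L_v)>0$ for some $v\supseteq u$. If $v=u$, use (\ref{levels}). Otherwise let $u'\sq v$ be an immediate successor of $u$. By (\ref{cells}) we have $f_u=f_{u'}=f_v$, so $\mu_{f_{u'}}(E\cap K_{u'})>0$. Thus $q\in\PP$, and $q\leq p$.

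If $\cD$ is the dense set of $\tau_n$, then $\{p_u:|u|=n+1\}$ is a subset of $\cD\cap N$ which is predense below $q$, by (\ref{predense}) and (\ref{below}). So $q$ is $(N,\PP)$-generic.

Next we show that $q[u]\Vdash z\notin\dot O_u$ for each $u$. Suppose that some $q'\leq q[u]$ forces $U\sq\dot O_u$, where $U$ is a basic clopen set containing $z$. The conditions which decide whether $U\sq\dot O_u$ form a dense open set in $N$. So there is an $n\geq|u|$ such that all $p_v$ with $|v|=n$ decide it. By (\ref{predense}) and (\ref{below}), $q'$ is compatible with such a $p_v$ for some $v\supseteq u$. Then $p_v\Vdash U\sq\dot O_u\sq\dot O_v$. Hence $z\in U_{\sigma_v}$ and $L_v=\emptyset$, a contradiction.

In particular $q\Vdash z\notin\dot O$. Finally, a name $\dot M\in N$ for a null Borel set occurs in some $\tau_n$. If $|u|=n+1$, then $q[u]$ forces $\dot M\sq\dot O_u$, and hence $z\notin\dot M$. By (\ref{predense}), $q\Vdash z\notin\dot M$.
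\end{proof}

We recall the preservation theorem. Let $\mathcal C$ be the set of sequences $a$ of clopen subsets of $2^\omega$ with $m(a(i))\leq2^{-i}$. Write $a\sqsubset_nz$ if $z\notin a(i)$ for all $i\geq n$. A forcing $Q$ \emph{preserves} $\sqsubset^{\rm random}$ if the following holds for every countable $N\prec H(\theta)$ with $Q\in N$ and every $z$ random over $N$. Suppose that $N$ contains finitely many names $\dot a_j$, $j<l$, for members of $\mathcal C$, members $a_j$ of $\mathcal C$, and a decreasing sequence $\langle p_k:k<\omega\rangle$ with $p_k\Vdash\dot a_j\res k=a_j\res k$. Then some $(N,Q)$-generic $q\leq p_0$ forces that $z$ is random over $N[\dot G]$, and that $a_j\sqsubset_nz$ implies $\dot a_j\sqsubset_nz$ for all $j$ and $n$.

\begin{fact}[\cite{Go}; see also {\cite[Chapter~6]{BJ}} and \cite{KS}]\label{iteration}
Random forcing preserves $\sqsubset^{\rm random}$. So does every countable support iteration of proper forcings which preserve $\sqsubset^{\rm random}$.
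\end{fact}

The case $l=0$ of the definition shows that such a forcing is proper. It also shows that a nonnull set $A$ stays nonnull. Indeed, given a condition and a name for a null Borel set, put both into $N$ and choose $z\in A$ random over $N$.

\begin{proposition}\label{preserves}
$\PP$ is proper and preserves $\sqsubset^{\rm random}$.
\end{proposition}

\begin{proof}
Let $N$, $z$, $\dot a_j$, $a_j$ and $p_k$ be as in the definition. Let $\dot O_k$ name $\bigcup_{j<l}\bigcup_{i\geq k}\dot a_j(i)$. Then $(p_k,\dot O_k)$ is a state for $\varepsilon=(l+1)2^{1-k}$. Let $H_k$ be the corresponding set $H_\sigma$. By (\ref{bad}), $\bigcap_kH_k$ is a null set in $N$, so $z\notin H_k$ for some $k$. Lemma~\ref{fusion} gives an $(N,\PP)$-generic $q\leq p_k$ which forces that $z$ is random over $N[\dot G]$ and that $z\notin\dot a_j(i)$ for $i\geq k$. Since $q$ also forces $\dot a_j\res k=a_j\res k$, it is as required.
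\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Over a model $V$ of GCH, we define a countable support iteration $\langle P_\alpha,\dot Q_\alpha:\alpha<\omega_2\rangle$. Each iterand is random forcing or a forcing $\PP$ as above, so it is proper and of size at most the continuum. We use the following standard facts about such iterations \cite[Chapter~III]{Sh1998}. The forcing $P_{\omega_2}$ is proper and has the $\omega_2$-chain condition. For $\alpha<\omega_2$, $P_\alpha$ has a dense subset of size at most $\omega_1$ and forces CH. Every subset of $\omega_1$ in the final model $V[G]$ appears at an intermediate stage. No real first appears at a stage of uncountable cofinality. Each tail of the iteration is equivalent to a countable support iteration in the intermediate model.

A diffuse random bijection, together with its space $(X,\lambda)$, is coded by a real. The requirements of Definition~\ref{drb} are at most $\Pi^1_2$ in the code, so they are absolute. A coloring of size at most $\omega_1$ is coded by a subset of $\omega_1$. Since $2^{\omega_1}=\omega_2$, we can arrange by bookkeeping that each pair of such codes which belongs to some $V[G_\beta]$ is presented at a stage $\alpha>\beta$ of cofinality $\omega_1$, and that only pairs from earlier stages are presented. If the pair presented at $\alpha$ describes a diffuse random bijection and a coloring in $V[G_\alpha]$, let $Q_\alpha$ be the associated $\PP$. At all other stages use random forcing.

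We must check that $S$ is thin in $V[G_\alpha]$. Given continuous injections $h_j\colon2^\omega\to Z$ in that model, choose $\gamma<\alpha$ such that $V[G_\gamma]$ contains the presented pair and a code for $\langle h_j:j<\omega\rangle$. Take $u\in2^\omega$ in $V[G_\alpha]\sm V[G_\gamma]$. If $h_j(u)$ were in $S$, then by absoluteness its unique preimage $u$ would be in $V[G_\gamma]$. So $S$ is thin, and Proposition~\ref{preserves} applies. By Fact~\ref{iteration}, every tail of the iteration keeps nonnull sets nonnull. Cardinals are preserved, and $2^\omega=\omega_2$ in $V[G]$.

For (b), take a diffuse random bijection and a coloring of size at most $\omega_1$ in $V[G]$. They are presented at some stage $\alpha$. Fullness is downward absolute, so the coloring is a coloring in $V[G_\alpha]$. By Lemma~\ref{adds}, $Q_\alpha$ adds the required map.

For (a), first let $A\sq2^\omega$ be nonnull in $V[G]$, and take a name $\dot A$ which is forced to be nonnull. For each $\beta<\omega_2$, the chain condition gives a $\gamma<\omega_2$ such that $G_\gamma$ decides which reals of $V[G_\beta]$ are in $\dot A$, and such that each null Borel set coded in $V[G_\beta]$ omits a point of $\dot A\cap V[G_\gamma]$. Let $\alpha$ have cofinality $\omega_1$ and be closed under $\beta\mapsto\gamma$. Then $A\cap V[G_\alpha]$ belongs to $V[G_\alpha]$ and is nonnull there. It has cardinality $\omega_1$ and remains nonnull in $V[G]$.

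A $\sigma$-finite Borel measure on a Polish space has only countably many atoms, and its atomless part, if nonzero, is equivalent to a copy of $m$. So for any such measure, every nonnull set has a nonnull subset of cardinality at most $\omega_1$. Given a set $A$, take a maximal family of nonnull subsets of $A$ of cardinality at most $\omega_1$ whose envelopes have pairwise null intersections. The family is countable, and by maximality its union has the same envelope as $A$. This proves (a).
\end{proof}

\end{document}
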